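\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Spaces of circular orders of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the isolated points in the space $\CO(G*H)$ of left-invariant circular orders on an arbitrary free product of nontrivial countable groups, and show that they are all discrete orders. We attach to each group a set of parities which is additive under free products, and prove that a free product has an isolated circular order exactly when this set contains zero. In particular, a nontrivial free product of finitely many circularly orderable, finitely generated abelian groups has an isolated circular order if and only if an even number of the factors are infinite. When in addition the factors have rank at most one, we show that the isolated orders are dense and determine the homeomorphism type of the space of orders. This applies to free groups of even rank and to $\PSL(2,\ZZ)$.

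\smallskip
\noindent \textbf{MSC classes:} 20F60, 37E10, 20E06.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A left-invariant circular order on a countable group $G$ records how a free orbit of an action of $G$ is arranged around the circle. These orders form a compact, metrizable, totally disconnected space $\CO(G)$. Its isolated points are the orders which are determined by a finite subset of $G$, and if it is nonempty and has no isolated points, it is a Cantor set. To identify the space, one therefore needs to know whether isolated orders exist and where they accumulate.

Baik and Samperton \cite{BS} showed that $\CO(A)$ is a Cantor set for every infinite, finitely generated abelian group $A$ with cyclic torsion subgroup; see \cite{CMR} for general abelian groups. For infinite groups $G$ and $H$, they showed that an order on $G*H$ is not isolated if $G$ acts minimally in its dynamical realization \cite[Theorem 4.6]{BS}. They left open whether their lexicographical orders on $G*H$ can be isolated. Guided by Rivas's theorem that free products have no isolated linear orders \cite{Rivas}, they conjectured that $\CO(G*H)$ is always finite or a Cantor set.

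Mann and Rivas \cite{MR} disproved the conjecture by finding isolated orders on free groups of even rank. They also characterized isolated orders on any group by a rigidity property of the dynamical realization, which excludes minimal actions, and those on free groups by a ping-pong condition. Malicet, Mann, Rivas and Triestino \cite{MMRT} then showed that free groups of odd rank have no isolated circular orders. Matsumoto \cite{Mat20,Mat21} constructed isolated orders on $\PSL(2,\ZZ)$ and described all of them by Markov systems. Jibiki and Maruyama \cite{JM} constructed isolated orders on $F_{2n}*\ZZ/m_1*\dots*\ZZ/m_k$. These constructions and obstructions all concern virtually free groups, and they do not identify the infinite spaces $\CO(G)$ in which they find isolated points. Here we treat arbitrary factors, and we identify the space for all of the groups just listed.

Section \ref{sec:setup} introduces circular orders on free $G$-sets with finitely many orbits. These are needed because a finite part of $G*H$ meets several cosets of each factor. We use them to define a subset $P(G)$ of $\ZZ/2$. In Section \ref{sec:abelian} we compute this subset for finitely generated abelian groups.

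The main results are in Section \ref{sec:free}. Theorem \ref{thm:char} of \S\ref{ss:char} characterizes the isolated orders of any free product in terms of its factors and a finite subtree of its Bass--Serre tree. Theorem \ref{thm:discrete} shows that in an isolated order every element has an immediate successor, which strengthens \cite[Theorem 4.6]{BS}. Corollary \ref{cor:lex} says exactly which lexicographical orders are isolated. In \S\ref{ss:existence} we prove Theorem \ref{thm:existence}: a free product $G_1*\dots*G_k$ of $k\geq2$ nontrivial groups has an isolated circular order if and only if $0\in P(G_1)+\dots+P(G_k)$. For circularly orderable, finitely generated abelian factors, this means that the number of infinite factors is even. Thus $\ZZ^2*\ZZ$ has isolated circular orders, while $\CO(\ZZ*\ZZ/2)$ is a Cantor set.

In \S\ref{ss:abundance} we take abelian factors of rank at most one, an even number of them infinite, and exclude $\ZZ/2*\ZZ/2$. Theorem \ref{thm:dense} shows that the isolated orders are then \emph{dense}, and that the remaining orders form a Cantor set. This determines the space up to homeomorphism. For example, $\CO(F_{2n})$ and $\CO(\PSL(2,\ZZ))$ are homeomorphic to the middle-thirds Cantor set together with the midpoints of the deleted intervals.

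\subsection{Attributions}
Several ideas below have predecessors. Perturbing one factor at a place where two kinds of words meet goes back to \cite{Rivas,BS}, and was used to derive ping-pong from isolation in \cite{MR,Mat21}. The role of a single cycle of gaps appears in \cite{MR,MMRT,Mat21}. Lemma \ref{lem:parity} extends the parity obstruction of \cite{MMRT}, which was proved there by an Euler characteristic count. Circle actions are glued along blown-up orbits in \cite{Kov,BS,Car}, and ping-pong is formulated with Bass--Serre trees in \cite{AAMMT}. The word ``seed'' is borrowed from \cite{BS}.

%%%%%
\section{Circular orders with several orbits}\label{sec:setup}
\subsection{Configurations}\label{ss:config}
All groups are countable, and all actions on one-manifolds preserve orientation. In a circularly ordered set, $(x,y)$ denotes the set of $z$ such that $(x,z,y)$ is positively oriented, and $(x,x)$ denotes the complement of $x$. Inequalities refer to the linear order inside an interval. An empty interval $(x,y)$ is a \emph{jump}, and $y$ is then the \emph{successor} of $x$.

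\begin{defn}
Let $G$ be a nontrivial group. A \emph{$G$-configuration} is a nonempty free $G$-set $X$ with finitely many orbits, together with an invariant circular order. It is \emph{isolated} if there is a finite subset of $X$ on which no other invariant circular order agrees with it. It is \emph{discrete} if every point has a successor, and \emph{stable} if it is isolated and discrete.
\end{defn}

The configurations on the $G$-set $G$ are the elements of $\CO(G)$. Taking successors defines an injective, partially defined map $\sigma$ on the finite set of orbits of $X$. If $X$ is discrete, then $\sigma$ is a permutation, so every point also has a predecessor. In this case we write $b(X)$ for the number of cycles of $\sigma$.

\begin{defn}
The \emph{parity set} of $G$ is the possibly empty set
$$P(G):=\{\,b(X)-1 \bmod 2 \mid X \text{ is a stable $G$-configuration}\,\}\subset\ZZ/2.$$
\end{defn}

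Given $x\in X$, we can \emph{insert} a new point $y$ immediately after $x$. This always means adding a free orbit $Gy$, with $gy$ immediately after $gx$ for every $g$. Inserting a point immediately before $x$ is similar. A \emph{subdivision} of $X$ is the result of finitely many insertions, each into a jump. When $X$ is discrete, every insertion is into a jump.

\begin{lem}\label{lem:subdivision}
A subdivision of $X$ is isolated if and only if $X$ is. It is discrete if and only if $X$ is, and then it has the same number of cycles. In particular, if $X$ is stable and $b(X)=1$, then each orbit of $X$ is stable.
\end{lem}

\begin{proof}
Let $X'$ be obtained by inserting $y$ into the jump $(x,z)$. An invariant order on $X'$ which restricts to the given order on $X$ and has $y\in(x,z)$ must be the given order on $X'$. So $X'$ is isolated if $X$ is. Conversely, inserting $y$ immediately after $x$ is a continuous injection from invariant orders on $X$ to invariant orders on $X'$, so $X$ is isolated if $X'$ is. The claims about discreteness and cycles are clear. Finally, a discrete configuration is a subdivision of the configuration obtained by keeping any one orbit from each cycle.
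\end{proof}

\subsection{Dynamical background}\label{ss:dynamics}
Every configuration $X$ has a \emph{realization}, meaning an action of $G$ on $S^1$ together with an equivariant, order-preserving inclusion $X\subset S^1$. For instance, one can complete the lexicographically ordered set $X\times\QQ$. We will use three standard facts.

\begin{itemize}
\item[(D1)] An action on $S^1$ without finite orbits is semiconjugate to a minimal action by a continuous, monotone map of degree one \cite[Propositions 5.6 and 5.8]{Ghys}.
\item[(D2)] Let a finitely generated abelian group $B$ act on $S^1$, or on $\RR$ without a global fixed point. There is an invariant Radon measure, which gives the rotation homomorphism $\tau:B\to\RR/\ZZ$, or a nonzero translation homomorphism $\tau:B\to\RR$. The order on any orbit determines $\tau$, up to scale in the second case. The kernel of $\tau$ has a global fixed point, and the other elements have no fixed points. If $\tau(B)$ is not discrete, the action is semiconjugate to the action by rotations or translations given by $\tau$. See \cite[Chapter 2]{Navas}.
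\item[(D3)] Every homeomorphism of $S^1$ is a uniform limit of Morse--Smale diffeomorphisms. These have a finite, nonempty set of periodic points, which are alternately attracting and repelling \cite[Chapter 4]{PdM}.
\end{itemize}

%%%%%
\section{Finitely generated abelian groups}\label{sec:abelian}
An infinite abelian group has no isolated circular orders. Nevertheless, it may have isolated configurations with more than one orbit.

\subsection{Constructing stable configurations}
Let $K$ be a finitely generated free abelian group. A \emph{$K$-block} is a nonempty free $K$-set with finitely many orbits, together with an invariant \emph{linear} order which is discrete and is isolated among invariant linear orders. An element $u\in K$ is \emph{upward} on a block if the sequences $(u^jx)_{j\in\ZZ}$ are increasing and unbounded in both directions.

\begin{lem}\label{lem:blocks}
Let $B\geq K$ be an abelian group, and let $X$ be a free $B$-set with finitely many orbits and an invariant linear or circular order. Suppose that $X$ is a concatenation of $K$-blocks $W_i$, which are indexed by $\ZZ$ or $\ZZ/2N$ respectively and are permuted by $B$. If there is $u\in K$ such that $u_i:=u^{(-1)^i}$ is upward on $W_i$ for every $i$, then $X$ is isolated among invariant orders of the same kind.
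\end{lem}

\begin{proof}
Choose $x_i\in W_i$. The given order satisfies
\begin{equation}\label{eq:trap}
x_i<u_ix_i<u_ix_{i+1}<x_{i+1}.
\end{equation}
In any invariant order satisfying \eqref{eq:trap}, the sequences $u_i^jx_i$ and $u_i^jx_{i+1}$, $j\geq0$, move monotonically toward each other in $[x_i,x_{i+1}]$ without crossing.

In the linear case, finitely many conditions fix the orders on $W_i$ and $W_{i+1}$, and then \eqref{eq:trap} forces $W_i<W_{i+1}$. By $B$-invariance, only finitely many $i$ need to be considered.

In the circular case, impose all of the conditions \eqref{eq:trap} and the cyclic order of the $x_i$. In any invariant order satisfying them, the convex sets $J_i=\bigcup_{j\in\ZZ}[u_i^jx_i,u_i^{j+1}x_i]$ are disjoint and in the correct cyclic order. Finitely many further conditions place in $J_i$ a point of each $K$-orbit of $W_i$, and the images of $x_i$ under a set of generators of $K$. Since $K$ commutes with $u$, it then preserves $J_i$, and so $W_i\subset J_i$. Hence $W_i$ inherits a $K$-invariant linear order, which finitely many more conditions determine.
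\end{proof}

Call a group $G$ \emph{tame} if, for every $G$-configuration $X$ and finite $F\subset X$, there is a stable configuration which contains $X$ as a $G$-set and whose order agrees with that of $X$ on $F$.

\begin{lem}\label{lem:tame}
The groups $\ZZ/m$ for $m\geq2$, and $\ZZ\times\ZZ/m$ for $m\geq1$, are tame.
\end{lem}

\begin{proof}
Every configuration of a finite group is stable. Now realize a configuration of $\ZZ\times\ZZ/m=\langle a\rangle\times\langle r\rangle$. Apply (D3) on $S^1/\langle r\rangle$ and lift, to replace $a$ by a nearby homeomorphism which commutes with $r$ and has Morse--Smale dynamics. Move the representatives of the orbits slightly, so that they are nonperiodic and lie in distinct orbits of the new action. These orbits are free, and if the changes are small the order on $F$ is unchanged.

Add further orbits until each arc between consecutive periodic points is met. These arcs have a common stabilizer $\langle t\rangle\simeq\ZZ$, and $t$ moves adjacent arcs in opposite directions. The marked points in one arc form a $\langle t\rangle$-block, because their order is determined by a fundamental segment. Lemma \ref{lem:blocks} applies.
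\end{proof}

\subsection{The parity set}

\begin{thm}\label{thm:abelian}
Let $A$ be a nontrivial, finitely generated abelian group with cyclic torsion subgroup. Then $P(A)=\{0\}$ if $A$ is finite, and $P(A)=\{1\}$ if $A$ is infinite.
\end{thm}

\begin{proof}
A finite cyclic group has configurations, and each is stable with one cycle. So let $A=\ZZ^n\times\ZZ/m$ with $n\geq1$.

The usual order makes $\ZZ$ a $\ZZ$-block with an upward element. Suppose $W$ is a $\ZZ^j$-block with an upward element, and let $W+\overline W$ denote $W$ followed by a copy of $W$ in reverse order. By Lemma \ref{lem:blocks}, the lexicographic product $\ZZ\times(W+\overline W)$ is a $\ZZ^{j+1}$-block, and the new generator is upward on it. When $j=n$, the same lemma shows that $\ZZ/m\times(W+\overline W)$ is a stable $A$-configuration. Thus $P(A)\neq\emptyset$.

Now let $X\subset S^1$ be a realization of any stable configuration. We must show that $b(X)$ is even. By Lemma \ref{lem:subdivision}, we may assume that each cycle is a single orbit. By a \emph{cell} we mean either $(A,S^1)$ or a pair $(B,W)$ of the following kind: $W$ is an open arc meeting $X$, its $A$-translates are equal or disjoint, and its stabilizer $B$ has no global fixed point in $W$. For such an arc, every $B$-invariant linear reordering of $X\cap W$ induces an invariant reordering of $X$. So the order on $X\cap W$ is isolated in every cell.

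We claim that $X\cap W$ has an even number of $B$-orbits if $W=S^1$ or $\rank B\geq2$. We treat arcs by induction on the rank, and then the circle. Let $\tau$ be given by (D2) for the action of $B$ on $W$, and put $K=\ker\tau$.

Suppose first that $\tau(B)$ is not discrete, and let $\pi$ be the semiconjugacy. Perturb $\tau$ to a different homomorphism $\tau'$ with the same kernel, not proportional to $\tau$ if $W$ is an arc. Move representatives of the finitely many orbits in $\pi(X\cap W)$ slightly, so that they lie in distinct $\tau'(B)$-orbits. Arrange the fibers of $\pi$ according to these new orbits, keeping the order inside each fiber. This gives different invariant orders arbitrarily close to the given one, a contradiction.

So $\tau(B)$ is finite if $W=S^1$, and infinite cyclic otherwise. In both cases $K$ is a nontrivial free abelian group. Its fixed set in $W$ is nonempty, $B$-invariant and disjoint from $X$. Consider the components of the complement which meet $X$. Each has stabilizer $K$ and is a cell. They fall into finitely many $B$-orbits, so they are arranged in a finite cycle or a bi-infinite sequence, on which $B$ acts by shifts. If $\rank K\geq2$, the claim follows by summing over the $B$-orbits of components.

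It remains to consider $K=\langle t\rangle$. The points of $X$ in one component are then ordered like $\ZZ$. They belong to a single cycle, and hence form a single $K$-orbit. Give each component a sign according to the direction in which $t$ moves it. This sign is $B$-invariant, so it suffices to show that consecutive components have opposite signs.

Suppose that the component of $x\in X$ is followed by that of $x'\in X$, and that $t$ moves both forward; the other case follows by inverting $t$. If $x'\notin Bx$, remove the orbit $Ax'$ and reinsert $x'$ immediately after $t^Nx$. These orders differ from the given one and converge to it as $N\to\infty$, a contradiction. If $x'\in Bx$, then $B$ is transitive on the components, so $X\cap W$ is a single orbit. This gives an isolated circular order on $\ZZ\times\ZZ/m$ or an isolated linear order on $\ZZ^2$. Neither exists, by \cite[Section 3]{BS} and \cite{Sikora}.
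\end{proof}

%%%%%
\section{Free products}\label{sec:free}
Throughout this section, $G$ and $H$ are nontrivial groups and $\Gamma=G*H$. A \emph{letter} is a nontrivial element of $G$ or $H$.

\subsection{Seeds}\label{ss:seeds}
Let $Z$ be a free $\Gamma$-set with finitely many orbits. Form the graph whose vertices are the $G$-orbits and the $H$-orbits in $Z$, and in which each $z\in Z$ is an edge joining $Gz$ to $Hz$. It consists of one copy of the Bass--Serre tree for each $\Gamma$-orbit.

A \emph{frame} is a finite subgraph, with at least one edge, which meets each component in a nonempty tree. Some of these trees may be single vertices. We write $S$ for the set of edges of the frame, $X$ for the union of its $G$-vertices, and $Y$ for the union of its $H$-vertices. Then $X\cap Y=S$.

A \emph{seed} is a frame together with a $G$-invariant circular order on $X$ and an $H$-invariant circular order on $Y$ which agree on $S$. An \emph{extension} of the seed is a $\Gamma$-invariant circular order on $Z$ restricting to both. To specify a seed, it is enough to give configurations $X$ and $Y$ which meet in a finite nonempty set $S$, agree on it, and define a forest. Indeed, such a forest is a frame in a suitable $Z$.

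For $s\in S$, let $s^*$ be the next point of $S$, and call $(s,s^*)$ the \emph{arc} of $s$. We say that $s$ is \emph{attached} to $Gs$ if its arc contains no point of $X$, and \emph{attached} to $Hs$ if its arc contains no point of $Y$. The \emph{jumps at} a vertex $Gx$ are the jumps of $X$ which begin in $Gx$, and similarly for $H$-vertices. If $s$ is attached to $Gs$, then the jumps at $Gs$ are the $G$-translates of its arc.

\begin{defn}
A seed is \emph{tight} if a root vertex can be chosen in each of its trees so that every edge is attached to its \emph{far end}, the end farther from the root. Given such roots, an edge and its arc have \emph{type} $G$ or $H$ according as the far end is a $G$-vertex or an $H$-vertex.
\end{defn}

Note that taking far ends is a bijection from edges to non-root vertices.

\begin{lem}\label{lem:growth}
A tight seed has exactly one extension, and this extension has the following properties.
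\begin{enumerate}
\item Every larger frame is a tight seed with the same roots. Its two configurations are subdivisions of $X$ and $Y$, and each of its arcs has the type of the original arc containing it.
\item Every jump at a root is a jump of $Z$.
\item If $I$ is an arc of type $G$ and $g\in G\setminus\{e\}$, then $gI$ lies in an arc of type $H$. For $z\in I$, the edge $gz$ is one step farther from the frame than $z$. The same holds with $G$ and $H$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge the frame by one edge, say $x\in X\setminus S$. The new vertex is $Hx$. The arc $(s,s^*)$ containing $x$ must have type $H$, so it is a jump of $Y$. The only compatible invariant order on $Y\cup Hx$ is therefore the one obtained by inserting $x$ into this jump. Now $(s,x)$ and $(x,s^*)$ are jumps of $Y\cup Hx$, so $s$ and $x$ are attached to their far ends. Only the jumps at $Hs$ have been subdivided, and no other edge has $Hs$ as its far end. Hence the new seed is tight.

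By induction, every larger frame carries a unique seed which restricts to the given one. Together these seeds define an order on $Z$ which is invariant under $G$ and $H$, and this is the unique extension. Statement (1) follows from the construction. So does (2), because the jumps at a root are never subdivided.

For (3), the interval $gI$ is a jump of $X$, so it lies in a single arc. If that arc had type $G$ it would equal $gI$, and two distinct edges would have the same far end. Finally, if $z\in I$, then $z$ has type $G$ in any larger frame containing it, by (1). So $Gz$ is its far end, and $gz$ lies beyond $z$.
\end{proof}

A \emph{hinge} of a tight seed is an edge $n$ of type $G$ which forms a tree by itself, and whose predecessor in $S$ has type $H$. Its \emph{left} and \emph{right} arcs are the arcs ending and beginning at $n$.

\begin{lem}\label{lem:tighten}
Every seed can be made tight by inserting finitely many points into both $X$ and $Y$, each forming a new tree with one edge. This can be done so that every old arc contains a hinge, whose left arc contains the old points of $X$ in that arc, and whose right arc contains the old points of $Y$ in that arc. In particular, every seed has an extension.
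\end{lem}

\begin{proof}
Choose roots arbitrarily. For each $s\in S$ insert, in both $X$ and $Y$, a point $s_-$ immediately before $s$ and a point $s_+$ immediately after $s$. At each non-root vertex, treat last the edge whose far end it is. Then $(s_-,s)$ and $(s,s_+)$ are jumps in the configuration containing the far end of $s$.

Next insert a point $n_s$ immediately after $s_+$ in $Y$, and immediately before $(s^*)_-$ in $X$. The points $s_\pm$ lie in pairwise distinct new orbits. So these insertions disturb none of the jumps just listed, and they leave $(s_+,n_s)$ a jump of $Y$ and $(n_s,(s^*)_-)$ a jump of $X$.

The two orders agree on the enlarged set of edges. Every old edge is attached to its far end. Every new edge is attached to one of its ends, and we take the other end as its root. The edges $n_s$ are the required hinges. For the last statement, restrict the extension of the new seed to the original $\Gamma$-orbits.
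\end{proof}

\subsection{Characterizing isolated orders}\label{ss:char}
A $\Gamma$-configuration makes each of its frames into a seed. The case $Z=\Gamma$ of the next theorem describes the isolated points of $\CO(G*H)$. In that case a frame is a finite subtree of the Bass--Serre tree, $X=GS$ and $Y=HS$.

\begin{thm}\label{thm:char}
A $\Gamma$-configuration $Z$ is isolated if and only if some frame is a tight seed with $X$ and $Y$ isolated. It is stable if and only if some frame is a tight seed with $X$ and $Y$ stable.
\end{thm}

\begin{proof}
Both conditions are sufficient by Lemma \ref{lem:growth}. Conversely, suppose $Z$ is isolated, and consider only frames large enough that the order on $S$ determines the order on $Z$. By Lemma \ref{lem:tighten}, any seed on such a frame, or on a larger one, which has the given order on $S$ must be the restriction of $Z$. In particular, $X$ and $Y$ are isolated.

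Every edge is attached to at least one end. Otherwise its arc contains points $x\in X$ and $y\in Y$, and we can add both to the frame. We may insert $y$ immediately after $x$ in $X$ and $x$ immediately before $y$ in $Y$, or we may do the opposite. This gives two different seeds with the given order on $S$.

Call an edge \emph{one-sided} or \emph{two-sided} according to the number of ends to which it is attached. A \emph{collision of length $m\geq0$} consists of distinct one-sided edges $s$ and $t$, attached to vertices which are joined by a path of $m$ two-sided edges. Suppose there is a collision, and choose one of minimal length among all frames under consideration. Say $s$ is attached to $Gs$. Its arc contains a point $y\in Y$, which we add to the frame. This subdivides the jumps at $Gs$ and no others. So the old edges other than $s$ lose any attachment to $Gs$ and keep all other attachments. If $m=0$, then $t$ is now attached to neither end. If $m>0$, then the first edge of the path and $t$ form a shorter collision. Both are impossible.

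Now contract the two-sided edges, and direct each remaining edge toward the end to which it is attached. As there are no collisions, each vertex of the resulting forest has at most one incoming edge. So each of its trees has a vertex from which all edges point away. Taking any preimage of that vertex as a root shows that the seed is tight.

Finally, suppose $Z$ is also discrete. Take the frame so large that each tree has an edge whose arc is empty in $Z$. Such an edge is also attached to its near end $v$, and the jumps at $v$ are empty in $Z$. If $v$ is not a root, it follows that the edge with far end $v$ has an empty arc as well. Continuing in this way, we find that there are jumps at each root. Hence $X$ and $Y$ are discrete.
\end{proof}

For a single orbit, discreteness is automatic.

\begin{thm}\label{thm:discrete}
Every isolated circular order on $G*H$ is discrete.
\end{thm}

\begin{proof}
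Take a tight seed with $X$ and $Y$ isolated. It has one tree, with root $r$, and we write $f(s)$ for the far end of $s$. By Lemma \ref{lem:growth}(2), it suffices to show that there are jumps at $r$. Suppose not, and say $r=Gx$.

The successor maps of $X$ and $Y$ define an injection $\sigma$ on the vertices other than $r$. It sends $G$-vertices to $G$-vertices and $H$-vertices to $H$-vertices, so its image omits exactly one vertex $r'$, which is a $G$-vertex. The rule $f'(s^*)=\sigma(f(s))$ assigns to each edge one of its ends, injectively, and omits $r'$. In a tree, the only such assignment is the far-end map for the root $r'$. If $r'=r$, then $s^*$ always has the same type as $s$. This is impossible, since both types occur by Lemma \ref{lem:growth}(3).

So $r'\neq r$, which means that $x$ has a predecessor $x^-$ in $X$. Since $x^-$ has a successor, $x^-\notin Gx$. Every interval $(x,z)$ of $X$ is nonempty, and if it contains $gx$ then it contains $gx^-$. Hence there are points $y\in X\setminus Gx$ arbitrarily close to $x$ on the right. Given a finite $F\subset X$, choose such a $y\neq x^-$ so that $g(x,y]$ misses $F$ whenever $gx\in F$. Remove $Gx$ and reinsert $x$ immediately after $y$. This changes the order on $X$ but not on $F$, contradicting the isolation of $X$.
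\end{proof}

Recall the lexicographical order associated to $c_G\in\CO(G)$ and $c_H\in\CO(H)$ in \cite[Theorem 4.3]{BS}. In it, the reduced words with a given leftmost letter form a convex set. Starting from $e$, one meets the sets for the letters of $G$ in the order $c_G$, and then the sets for the letters of $H$ in the order $c_H$. The orientation of any triple depends on at most one value of $c_G$ or $c_H$.

\begin{cor}\label{cor:lex}
The lexicographical order is isolated in $\CO(G*H)$ if and only if $c_G$ and $c_H$ are both isolated and discrete.
\end{cor}

\begin{proof}
The lexicographical order depends continuously and injectively on $(c_G,c_H)$. So if it is isolated, then $c_G$ and $c_H$ are isolated. It is then also discrete. The leftmost letter of the successor of $e$ is a successor of $e$ in $G$, and the leftmost letter of its predecessor is a predecessor of $e$ in $H$. Hence $c_G$ and $c_H$ are discrete.

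Conversely, let $g$ and $h$ be the successors of $e$ in $G$ and $H$. By left-invariance, $g^{-1}$ is the last word with leftmost letter in $G$, and $h$ is the first word with leftmost letter in $H$. It follows that the frame with $S=\{e,g^{-1},h\}$ and root $G$ is tight. Its configurations $G\cup Gh$ and $H\cup Hg^{-1}$ are subdivisions of $c_G$ and $c_H$, so Theorem \ref{thm:char} applies.
\end{proof}

\subsection{Existence}\label{ss:existence}
By Theorem \ref{thm:discrete} and Lemma \ref{lem:subdivision}, $\Gamma$ has an isolated circular order exactly when it has a stable configuration with one cycle. We first find the parity of the number of cycles, and then show how to merge cycles.

Consider a tight seed with $X$ and $Y$ discrete, and identify the orbits of its extension $Z$ with its trees. By Lemma \ref{lem:growth}(2), the successor permutation $\theta$ of $Z$ sends a tree to the tree containing the successor of its root.

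\begin{lem}\label{lem:parity}
In this situation, $b(Z)-1\equiv(b(X)-1)+(b(Y)-1)\pmod 2$.
\end{lem}

\begin{proof}
Let $V$ be the set of vertices, $\mathcal T$ the set of trees, and $\sigma$ the successor permutation of $V$. Let $\rho$ be the cycle $s\mapsto s^*$ on $S$. Far ends and roots give a bijection $f:S\sqcup\mathcal T\to V$. Define another bijection $f'$ by
$$f'\circ(\rho\sqcup\theta)=\sigma\circ f.$$
It assigns to each edge one of its ends, and to each tree one of its vertices. So it is given by far ends and roots for a second choice of roots.

If the two roots of a tree are at distance $d$, then $f'f^{-1}$ acts on that tree as a cycle of length $d+1$ along the path between them. The two choices have the same number of roots which are $G$-vertices, since $\sigma$ carries one set of roots to the other. As the trees are bipartite, the sum of the distances $d$ is even. Thus $f'f^{-1}$ is even, and $\sgn\sigma=\sgn\rho\cdot\sgn\theta$. This says that
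$$|V|-b(X)-b(Y)\equiv(|S|-1)+(|\mathcal T|-b(Z))\pmod2,$$
and $|V|=|S|+|\mathcal T|$.
\end{proof}

Call a hinge \emph{full} if its left and right arcs both meet every orbit of $Z$.

\begin{lem}\label{lem:merge}
Suppose a tight seed has $X$ and $Y$ stable, $b(Z)$ odd, and a full hinge $n$. Let $T$ be any of its trees other than the one formed by $n$. Then the $\Gamma$-orbit containing $T$ has an isolated invariant circular order which agrees with the given order on the edges of $T$.
\end{lem}

\begin{proof}
Write $b(Z)=2m+1$. By Lemma \ref{lem:subdivision}, we may assume $m\geq1$. Choose one orbit from each of the $2m$ cycles not containing $n$. Let $L$ and $R$ be the left and right arcs of $n$.

\emph{Step 1: bringing the chosen orbits next to the hinge.} Each $z\in Z\setminus S$ is the last edge of a unique path of edges leading out of the frame. Call $z$ an \emph{entry} if it is the first edge of its path to lie in $L\cup R$. Every orbit contains an entry.

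Say that $L$ \emph{leads to} $R$ if some reduced word, with rightmost letter in $H$, carries $L$ into $R$ with all intermediate images disjoint from $L\cup R$. By Lemma \ref{lem:growth}(3), such a word prolongs the path of any point of $L$. Define ``$R$ leads to $L$'' symmetrically.

If some orbit has no entry in $R$, then $L$ leads to $R$. Indeed, that orbit meets $R$, so one of its paths goes from $L$ to $R$ without visiting either in between. By Lemma \ref{lem:growth}(3), all of $L$ follows this part of the path through the same arcs. Likewise, if some orbit has no entry in $L$, then $R$ leads to $L$.

If every chosen orbit has entries on both sides, select one entry from each, $m$ in $L$ and $m$ in $R$. Otherwise, by the symmetry of this step, we may suppose that $L$ leads to $R$. Select one entry from each chosen orbit, in $L$ whenever possible. If fewer than $m$ lie in $L$, then $R$ also leads to $L$, and we exchange the roles of the two sides. So we may assume that at least $m$ lie in $L$. Keep the $m$ points of $L$ closest to $n$, and prolong the paths of the other selected points of $L$ into $R$.

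In all cases we obtain points
$$x_1<\dots<x_m<n<y_1<\dots<y_m$$
in $L\cup\{n\}\cup R$, one from each chosen orbit, whose paths avoid $[x_1,y_m]$ before their last edges. Add these paths, without their last edges, to the frame. By Lemma \ref{lem:growth}(1), $n$ is still a hinge. The $x_i$ lie in its left arc and the $y_i$ in its right arc. All of them now lie in $X\cup Y$, so $x_i\in X$ and $y_i\in Y$.

\emph{Step 2: doubling.} Let $T_i$ and $U_i$ be the trees in the orbits of $x_i$ and $y_i$. Subdivide $Z$ by inserting a point $z'$ immediately after each point $z$ of a chosen orbit. Add the parallel trees $T_i'$ and $U_i'$ to the frame, rooted as $T_i$ and $U_i$ were. This subdivides $X$ and $Y$. Each new edge $s'$ inherits from $s$ the attachment to its far end, and the edges of the undoubled trees keep theirs. The edges of $T_i$ and $U_i$ now have empty arcs. So the seed is tight with $T_i$ rooted at $Gx_i$ and $U_i$ rooted at $Hy_i$. Moreover $n$ is still a hinge, $\theta(T_i)=T_i'$, and $\theta(U_i)=U_i'$.

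\emph{Step 3: replacing the hinge.} We replace $n$ by edges $n_0,\dots,n_{2m}$, each forming a tree by itself. In $X$, rename $n$ as $n_{2m}$, and insert $n_{2i-2}<n_{2i-1}$ into the jump $(x_i,x_i')$ for $1\leq i\leq m$. In $Y$, rename $n$ as $n_0$, and insert $n_{2i-1}<n_{2i}$ into the jump $(y_i,y_i')$. In both configurations the points $n_0<\dots<n_{2m}$ take the place of $n$ in the cyclic order of $S$. So we have a new seed, and its configurations are stable.

Only jumps at roots were subdivided, so the old edges remain attached to their far ends. The edge $n_j$ is attached to $Gn_j$ for even $j$, and to $Hn_j$ for odd $j$. Hence the new seed is tight, with roots $Hn_j$ for even $j$ and $Gn_j$ for odd $j$. Its successor permutation satisfies
$$n_{2i}\mapsto U_i',\qquad U_i\mapsto n_{2i-1}\mapsto T_i',\qquad T_i\mapsto n_{2i-2}\qquad(1\leq i\leq m).$$
Also $n_0\mapsto\theta(n)$, because $Hn_0$ is the old root of $n$. The old vertex $Hn$ was the successor of a non-root vertex, so the root of $\theta^{-1}(n)$ had successor $Gn$. Thus $\theta^{-1}(n)\neq n$, and now $\theta^{-1}(n)\mapsto n_{2m}$. All other values of $\theta$ are unchanged.

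Starting from $n_0$, we therefore run through the old cycle of $n$ to $n_{2m}$, then through the old cycles of $U_m,T_m,\dots,U_1,T_1$, and return to $n_0$. The extension of the new seed is thus stable with one cycle. The order on the edges of $T$ has not changed, and Lemma \ref{lem:subdivision} completes the proof.
\end{proof}

\begin{thm}\label{thm:existence}
For all nontrivial groups $G$ and $H$, we have $P(G*H)=P(G)+P(H)$. A free product $G_1*\dots*G_k$ of $k\geq2$ nontrivial groups has an isolated circular order if and only if
$$0\in P(G_1)+\dots+P(G_k).$$
\end{thm}

\begin{proof}
Theorem \ref{thm:char} and Lemma \ref{lem:parity} give $P(G*H)\subset P(G)+P(H)$. Conversely, take stable configurations of $G$ and $H$. Insert points $n$ and $n'$ into both, so that $(n,n')$ is a jump of the first and $(n',n)$ is a jump of the second. This is a tight seed with $S=\{n,n'\}$, in which the original orbits are isolated vertices. Its extension $Z$ is stable, and Lemma \ref{lem:parity} gives the reverse inclusion.

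By induction, it suffices to prove the second statement for $k=2$. An isolated order is stable with one cycle, so its existence implies $0\in P(G*H)$. If $0\in P(G)+P(H)$, we can carry out the construction above with $b(Z)$ odd. The edge $n$ is a hinge whose two arcs cover $Z\setminus S$. Every orbit is infinite, so it meets one of these arcs, and by Lemma \ref{lem:growth}(3) it meets both. Now apply Lemma \ref{lem:merge}.
\end{proof}

A free product of circularly orderable groups is circularly orderable, by \cite[Theorem 4.2]{BS} or by Lemma \ref{lem:tighten}. Together with Theorem \ref{thm:abelian}, this gives

\begin{cor}\label{cor:abelian}
Let $A_1,\dots,A_k$, $k\geq2$, be nontrivial, finitely generated abelian groups with cyclic torsion subgroups. If an even number of them are infinite, then $A_1*\dots*A_k$ has an isolated circular order. Otherwise, $\CO(A_1*\dots*A_k)$ is a Cantor set. \qed
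\end{cor}

\subsection{Abundance}\label{ss:abundance}
From now on, $\Gamma=A_1*\dots*A_k$, where each $A_i$ is a nontrivial group of the form $\ZZ/m$ or $\ZZ\times\ZZ/m$. When $k\geq2$ we put $G=A_1$ and $H=A_2*\dots*A_k$. Our aim is to find a full hinge near any non-isolated order.

A \emph{cut} of a circularly ordered set is a linear order which induces its circular order. We think of it as a position between the points.

\begin{lem}\label{lem:cuts}
The group $\Gamma$ is tame. In a stable $\Gamma$-configuration, the stabilizer of any cut is trivial or infinite cyclic.
\end{lem}

\begin{proof}
The stabilizer of a cut acts freely on a linearly ordered set, so it is torsion-free. Together with Lemma \ref{lem:tame}, this settles the case $k=1$. We proceed by induction.

Given a configuration and a finite subset, choose a frame containing the subset. Replace $X$ and $Y$ by stable configurations which agree with them on $S$, regarding the new orbits as isolated vertices. Then apply Lemma \ref{lem:tighten}. The extension is stable, so $\Gamma$ is tame.

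Now let $\kappa$ be a cut of a stable configuration, and take a tight seed with $X$ and $Y$ stable. In the Bass--Serre tree of $\Gamma$, direct the edge $\gamma$ toward $G\gamma$ or $H\gamma$ according to the type of the arc in which $\gamma\kappa$ lies. By Lemma \ref{lem:growth}(3), each vertex has at most one incoming edge. So all backward paths lead to a single vertex or a single end. The stabilizer of $\kappa$ acts on the tree by right multiplication and preserves the directions, so it fixes this vertex or end. The stabilizer of an end is cyclic, because edge stabilizers are trivial. In the case of a vertex, a conjugate of the stabilizer of $\kappa$ lies in $G$ or $H$ and fixes a cut of $X$ or $Y$, so induction applies.
\end{proof}

Assume now that $k\geq2$ and $\Gamma\not\simeq\ZZ/2*\ZZ/2$. Then $\Gamma$ is not virtually cyclic and has no infinite cyclic normal subgroup. Let $Z\subset S^1$ be a realization of a stable configuration. By Lemma \ref{lem:cuts}, there is no finite orbit. So (D1) gives a semiconjugacy $\pi:S^1\to M$ to a minimal action on a circle $M$, which we call a \emph{minimal model} of $Z$. The set $\pi(Z)$ is dense in $M$. The stabilizer of a point of $M$ fixes a cut of $Z$, so it is trivial or infinite cyclic.

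No nontrivial element fixes an open interval of $M$ pointwise. Otherwise, finitely many translates of that interval would cover $M$, each fixed pointwise by a conjugate of the element. Conjugates belonging to overlapping intervals lie in a common infinite cyclic group. So all of these conjugates would have a common nontrivial power, and the kernel of the action would be an infinite cyclic normal subgroup.

By Baire's theorem, every open interval of $M$ therefore contains uncountably many \emph{free} points, meaning points with trivial stabilizer. The orbit of a free point $z$ defines an order $c_z\in\CO(\Gamma)$. It has no jumps, so by Theorem \ref{thm:discrete} it is not isolated.

\begin{lem}\label{lem:model}
Let $c\in\CO(\Gamma)$ be non-isolated and let $F\subset\Gamma$ be finite. There are a minimal model $M$ of a stable configuration and a nonempty open set $O\subset M$ such that $c_z$ agrees with $c$ on $F$ for every free $z\in O$.
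\end{lem}

\begin{proof}
Write $A_i=\langle a_i\rangle\times\langle r_i\rangle$, where $r_i$ has finite order and $a_i$ is trivial or of infinite order. Enlarge $F$ so that it contains $e$, has at least three elements, and is connected under left multiplication by these generators and their inverses. Put $E_i=\langle r_i\rangle(F\cup a_iF)$, and choose $c'\neq c$ agreeing with $c$ on $E=\bigcup E_i$. Take realizations $\rho_0$ of $c$ and $\rho_1$ of $c'$ in which $e$ is placed at $0$ and the elements of $E$ occupy the same positions.

We join $\rho_1$ to $\rho_0$ by a path of actions, one factor at a time. The two free actions of $\langle r_i\rangle$ agree on the invariant set $E_i$, so they are conjugate by a homeomorphism fixing $E_i$ pointwise. Conjugate the action of $A_i$ along an isotopy, relative to $E_i$, from the identity to this homeomorphism. Then, in a coordinate in which $r_i$ is a rotation, interpolate linearly between lifts of the two images of $a_i$, chosen to agree over $F$. Along the resulting path $\rho_t$, each $\langle r_i\rangle$ acts freely, and $\rho_t(f)(0)$ is constant for $f\in F$.

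If the stabilizer of $0$ were always trivial, the order on its orbit would be constant in $t$. Since $c\neq c'$, the stabilizer $K$ is nontrivial for some $t$. It is torsion-free, so by the Kurosh subgroup theorem it is free. Choose a left-invariant linear order on $K$ and an element $q>e$ of $K$. Order $\Gamma\times\{-,+\}$ by first comparing the points $\rho_t(\gamma)(0)$. In the fiber over $0$, put $K\times\{-\}$ in the chosen order, followed by $K\times\{+\}$ in the reverse order, and order the other fibers by invariance. In this configuration, the interval $I=[(e,-),(e,+)]$ has two properties:
$$qI\subset I,\qquad\text{the intervals } fI,\ f\in F,\text{ are disjoint and ordered according to } c.$$
These properties depend on finitely many points. By tameness, they also hold in some stable configuration $Z$. Regard $I$ as an interval in a realization of $Z$, and pass to a minimal model.

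If $\pi(I)$ has nonempty interior, take this interior as $O$. Otherwise $\pi(I)$ is a point $z$, whose stabilizer is infinite cyclic and contains $q$. Suppose $fz=f'z$ for distinct $f,f'\in F$, and let $g=f^{-1}f'$. Then $g$ preserves the interval $\pi^{-1}(z)$ and moves $I$ off itself, so every nonzero power of $g$ moves $I$ off itself. But some nonzero power of $g$ is a positive power of $q$, a contradiction. The points $fz$ are therefore distinct and ordered according to $c$, and a small neighborhood of $z$ serves as $O$.
\end{proof}

Next we show that every minimal model has a parabolic point. For free groups, this corresponds to collapsing one of the cycles of gaps studied in \cite{MMRT}.

\begin{lem}\label{lem:parabolic}
In any minimal model there are a point $p$ and a reduced word $w=h_lg_l\cdots h_1g_1$, with $g_i\in G$ and $h_i\in H$, such that $w$ fixes $p$ and the following hold.
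\begin{enumerate}
\item No nonempty proper suffix of $w$ or of $w^{-1}$ fixes $p$.
\item As $j\to\infty$, $w^{-j}u$ increases to $p$ for $u$ just to the left of $p$, and $w^jv$ decreases to $p$ for $v$ just to the right of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a tight seed for $Z$ with $X$ and $Y$ stable. Call an interval \emph{long} if its image under $\pi$ is not a point. The images of the long arcs tile $M$, and both types occur among them by Lemma \ref{lem:growth}(3). A \emph{switch} is a point of $M$ where two tiles of different types meet. The set of switches is finite and nonempty.

Let $p$ be a switch whose right tile comes from an arc $(s,s^*)$ of type $G$. Taking successive predecessors of $s$ in $X$, we eventually reach a point of $Gs$, and the jump beginning there is long. Let $J$ be the first long jump of $X$ that we meet, so that $\pi(J)$ ends at $p$. Since $J$ contains points of $Z$, it is not a jump at a root. Hence $gJ$ is an arc of type $G$ for some $g\in G$. Here $g\neq e$, because the left tile at $p$ has type $H$. By Lemma \ref{lem:growth}(3), $gp$ is a switch, with left tile of type $G$ and right tile of type $H$.

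The same argument applies with $G$ and $H$ exchanged. We obtain a map from the set of switches to itself. Choose a periodic point $p$ of this map whose right tile has type $G$, and let $w$ be the product of the letters used up to the first return. This gives (1).

Let $L$ and $R$ be the arcs giving the left and right tiles at $p$. By Lemma \ref{lem:growth}(3), $wR$ lies in a single arc, which must be $R$. Moreover, the points of $Z$ in $w^jR$ are at least $j$ steps from the frame. So no point of $Z$ lies in all the $w^jR$. As $\pi(Z)$ is dense, the nested intervals $w^j\pi(R)$ shrink to $p$. The same reasoning for $w^{-1}$ and $L$ completes the proof of (2).
\end{proof}

\begin{thm}\label{thm:dense}
Let $\Gamma=A_1*\dots*A_k$, where $k\geq2$ and each $A_i$ is a nontrivial group of the form $\ZZ/m$ or $\ZZ\times\ZZ/m$. Suppose that an even number of the $A_i$ are infinite and that $\Gamma\not\simeq\ZZ/2*\ZZ/2$. Then the isolated orders are dense in $\CO(\Gamma)$, and the non-isolated orders form a Cantor set. Consequently, $\CO(\Gamma)$ is homeomorphic to the union of the middle-thirds Cantor set with the midpoints of the deleted intervals.
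\end{thm}

\begin{proof}
Stable configurations exist, so the orders $c_z$ show that non-isolated orders exist. Let $c$ be any non-isolated order, and let $F\subset\Gamma$ be finite. Take $M$ and $O$ from Lemma \ref{lem:model}, and $p$ and $w$ from Lemma \ref{lem:parabolic}.

If $z$ and $z'$ are free points with $c_z=c_{z'}$, then $\gamma z\mapsto\gamma z'$ extends to a homeomorphism of $M$ commuting with $\Gamma$. By minimality, such a homeomorphism is determined by the image of $p$. This image is one of the countably many isolated fixed points of $w$. So $z\mapsto c_z$ is countable-to-one, and uncountably many non-isolated orders agree with $c$ on $F$. The closed set of non-isolated orders is therefore perfect, and hence a Cantor set.

To prove density, we find an isolated order agreeing with $c$ on $F$. Fix a free $z\in O$, and identify $\Gamma$ with the dense orbit $\Gamma z$, which is disjoint from $\Gamma p$. Choose points of this orbit close to $p$ with
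$$u_1<u_2<w^{-1}u_1<p<wv_2<v_1<v_2.$$
By minimality, finitely many translates of $(u_1,u_2)$ cover $M$, and likewise for $(v_1,v_2)$. Let $S_0$ be the edge set of a finite subtree containing $F$, the four points $u_i,v_i$, and the endpoints of all these translates. Whether finitely many intervals cover depends only on the cyclic order of their endpoints. So in any $\Gamma$-configuration which contains the $\Gamma$-set $\Gamma$ and agrees with $c_z$ on $S_0$, each of $(u_1,u_2)$ and $(v_1,v_2)$ meets every orbit.

For $j\geq1$, put $x_i=w^{-j}u_i$ and $y_i=w^jv_i$. Let $S$ consist of $S_0$, the images of $u_1,u_2$ under the proper suffixes of $w^{-j}$, and the images of $v_1,v_2$ under the proper suffixes of $w^j$. This is the edge set of a frame with $x_i\in X$ and $y_i\in Y$.

We claim that $[x_1,y_2]$ misses $S$ when $j$ is large. The points $w^{-d}u_i$ and $w^dv_i$ with $0\leq d<j$ lie outside it by the choice of $u_i$ and $v_i$. Every other point of $S\setminus S_0$ belongs to one of finitely many sequences $(w'w^{-d}u_i)_{d\geq0}$ or $(w'w^dv_i)_{d\geq0}$, where $w'$ is a nonempty proper suffix of $w^{-1}$ or $w$, respectively. These sequences avoid $p$ and converge to points $w'p\neq p$. So they, and $S_0$, miss a fixed neighborhood of $p$. Since $[x_1,y_2]$ shrinks to $p$, the claim follows.

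Thus $x_1,x_2,y_1,y_2$ lie in one arc of the seed. By tameness of $G$ and $H$, replace $X$ and $Y$ by stable configurations which agree with them on $S\cup\{x_1,x_2\}$ and $S\cup\{y_1,y_2\}$, respectively. Apply Lemma \ref{lem:tighten}. The resulting tight seed has stable configurations. It has a hinge whose left arc contains $(x_1,x_2)=w^{-j}(u_1,u_2)$ and whose right arc contains $(y_1,y_2)=w^j(v_1,v_2)$. By the choice of $S_0$, this hinge is full. The extension has an odd number of cycles, since $P(\Gamma)=\{0\}$ by Theorems \ref{thm:abelian} and \ref{thm:existence}. Lemma \ref{lem:merge} now gives an isolated order on $\Gamma$ which agrees with $c_z$ on $S$, and hence with $c$ on $F$.

We have shown that $\CO(\Gamma)$ is a metrizable compactification of a countably infinite discrete set, with a Cantor set as remainder. By a theorem of Pe\l czy\'nski \cite{Pel}, two metrizable compactifications of a countably infinite discrete set are homeomorphic whenever their remainders are. This gives the last statement.
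\end{proof}

The excluded group $\ZZ/2*\ZZ/2$ has exactly four circular orders \cite{CMR}. So Corollary \ref{cor:abelian} and Theorem \ref{thm:dense} determine $\CO(\Gamma)$ up to homeomorphism for every nontrivial free product of finitely many cyclic groups. There is also a consequence for linear orders. Matsumoto \cite{Mat20} showed that the space $\LO(B_3)$ of left-invariant linear orders on the three-strand braid group is homeomorphic to $\CO(\PSL(2,\ZZ))$. Since $\PSL(2,\ZZ)\simeq\ZZ/2*\ZZ/3$, we obtain

\begin{cor}
The isolated orders are dense in $\LO(B_3)$, and $\LO(B_3)$ is homeomorphic to $\CO(F_{2n})$ for every $n\geq1$. \qed
\end{cor}

Corollary \ref{cor:abelian} allows abelian factors of any rank. The proof of Theorem \ref{thm:dense} does not, because Lemmas \ref{lem:cuts} and \ref{lem:model} use the rank assumption. Also, Theorem \ref{thm:existence} reduces the existence problem for finitely generated free products to computing $P$ for freely indecomposable groups, and we have done this only in the abelian case. We close with the corresponding questions.

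\begin{ques}
What is the homeomorphism type of $\CO(\ZZ^n*\ZZ)$ for $n\geq2$? Is there a group $G$ with $P(G)=\ZZ/2$?
\end{ques}

\end{document}
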